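\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}

\title{A closed-form \textit{ab initio} relaxation time for driven steepest-entropy-ascent quantum thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation time of steepest-entropy-ascent quantum thermodynamics (SEAQT) is determined for finite-level systems with arbitrary time-dependent Hamiltonians. Three conditions are imposed on an otherwise arbitrary dissipative term: the First Law, the Second Law, and the quantum limit on how fast the evolutions under two Hamiltonians can separate. It is proved that exactly one such term has the largest entropy production for every state and Hamiltonian. It is the SEAQT term with $\tau_*=\hbar\sigma_S\sin\theta/(2\kB\sigma_H\tanh\theta)$, where $\sigma_S$ and $\sigma_H$ are the standard deviations of entropy and energy and $\cos\theta$ is the modulus of their correlation coefficient. This time exceeds Beretta's bound by the factor $\coth\theta$ and equals half the Planckian time at equilibrium. When the quantum limit is imposed on the complete equation, including the von Neumann term, there is again a unique least relaxation time. Its equilibrium value is $(\hbar|\beta|/2)\cosh(\beta W/2)$, with $W$ the spectral width. A change of metric gives a complete equation in closed form that obeys the limit and retains $\tau_*$ whenever the state commutes with the Hamiltonian. Both closed-form equations have unique global solutions under arbitrary bounded driving.
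\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Irreversible behavior in small quantum systems is commonly described in one of two ways. In the theory of open systems, it is inherited from the unitary motion of a larger system and leads to linear master equations \cite{LIND,GKS}. In the approach begun by Hatsopoulos and Gyftopoulos \cite{HG}, the Second Law is among the postulates, and the equation of motion is nonlinear.

The equation used in the second approach is that of steepest-entropy-ascent quantum thermodynamics (SEAQT) \cite{BER84,GS01,BER09}. Its dissipative term moves the state in the direction in which the entropy grows fastest at fixed energy. The construction has been extended to general metrics \cite{BER14} and to composite systems \cite{RAY25}, and it has been compared with experiment \cite{CANO15,ROCHA26}. It fixes a direction but not a speed. The speed is contained in a relaxation time $\tau$ that has to be supplied separately.

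Beretta obtained a lower bound on $\tau$ by requiring the dissipative term to obey the time-energy uncertainty relation \cite{BER01,BER19}. This bound vanishes at equilibrium. Kim and von Spakovsky \cite{KS17} proposed that $\tau$ be fixed by passing to time-dependent Hamiltonians. Their prescription postulates a second maximization, assumes a nondegenerate spectrum, and is evaluated for a two-level system. As explained below, it gives no finite value when the Hamiltonian is constant. Later studies have continued to treat $\tau$ as a free constant \cite{MIL18} or to infer it from data \cite{ROCHA26}.

Outside SEAQT, Abiuso \textit{et al.} \cite{ABI25} observed that a device that thermalizes several Hamiltonians needs time to tell them apart. They deduced a bound of order $\hbar\beta/2$ on the time needed to prepare Gibbs states at a given bath temperature, and this has been extended to strong coupling \cite{JIM26}. These results concern the arrival at an equilibrium target. They do not give the instantaneous rate of relaxation of an adiabatic system far from equilibrium.

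The present paper takes from Ref.~\cite{KS17} the idea that driving should fix $\tau$, and from Ref.~\cite{ABI25} the idea of comparing two Hamiltonians. It shows that the resulting maximization of the entropy production can be solved exactly, in every finite dimension and arbitrarily far from equilibrium. One maximization then yields both the direction and the speed of the dissipative motion. Section~\ref{sec:2} recalls the equation of motion and the earlier proposals. Section~\ref{sec:3} formulates the conditions on a driven equation and establishes their operational meaning. The functional is derived in Section~\ref{sec:4}, and the von Neumann term is included in Section~\ref{sec:5}.

\section{The SEAQT Equation of Motion and Known Limits on Its Relaxation Time}\label{sec:2}

Consider a system of finite dimension $d\ge2$ in a state $\rho>0$ with eigenvalues $p_j$. The Hamiltonian $H$ may be degenerate. Write $\Delta A=A-\Tr(\rho A)$, and let $\cV$ be the real vector space of Hermitian operators $X$ with $\Tr(\rho X)=0$, equipped with
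\begin{equation}
(X|Y)=\tfrac12\Tr\,\rho\{X,Y\},\qquad |X|=(X|X)^{1/2}.
\end{equation}
Thus $|\Delta A|$ is the standard deviation $\sigma_A$. Energy and entropy are represented by the vectors
\begin{equation}
h=\Delta H,\qquad K=-\Delta\ln\rho,\qquad |h|=\sigma_H,\qquad |K|=\sigma_S/\kB .
\end{equation}
It is assumed that $K\neq0$. This excludes only the maximally mixed state, at which the dissipative term is set to zero.

Every traceless Hermitian velocity can be written as
\begin{equation}\label{eq:F}
\dot\rho=\{\rho,F\}/\hbar
\end{equation}
with a unique $F\in\cV$, called its generator. With $s=-\kB\Tr\rho\ln\rho$, one has
\begin{equation}\label{eq:rates}
\Tr(H\dot\rho)=\frac2\hbar\,(h|F),\qquad \dot s=\frac{2\kB}\hbar\,(K|F).
\end{equation}
Two standard properties of the Bures distance $d_{\rm B}$ will be used. It is the least norm distance between purifications of two states \cite{UHL76}, and near $\rho>0$ it satisfies \cite{BC94}
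\begin{equation}\label{eq:bures}
d_{\rm B}\Bigl(\rho+\tfrac T\hbar\{\rho,F\}+o(T),\ \rho+\tfrac T\hbar\{\rho,F'\}+o(T)\Bigr)=\frac T\hbar\,|F-F'|+o(T).
\end{equation}

In this notation, the SEAQT equation is \cite{BER09}
\begin{equation}\label{eq:sea}
\dot\rho=-\frac i\hbar[H,\rho]+\frac1{2\tau}\{\rho,M\},\qquad M=K-\beta h,\qquad \beta=\frac{(K|h)}{|h|^2}.
\end{equation}
Its dissipative generator is $\hbar M/2\tau$, and the operator $\hat D$ of Ref.~\cite{KS17} is $-\sqrt\rho\,M$. Define $\theta\in[0,\pi/2]$ by
\begin{equation}
\cos\theta=\frac{|(K|h)|}{|K|\,|h|},\qquad\text{so that}\qquad |M|=|K|\sin\theta .
\end{equation}
The line $\mathbb RK$ will be called the axis. A nonzero $h$ lies on the axis, and $\theta=0$, exactly when $\rho$ is a Gibbs state of $H$. In that case $\beta$ is the inverse temperature. The dissipative term is taken to be zero on the whole axis.

Beretta's requirement \cite{BER01,BER19} is that the dissipative generator have norm at most $\sigma_H$, that is,
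\begin{equation}\label{eq:tauB}
\tau\ \ge\ \tau_{\rm B}=\frac{\hbar\,\sigma_S}{2\kB\sigma_H}\,\sin\theta .
\end{equation}
In Ref.~\cite{KS17}, the norm of the dissipative generator is instead identified with the maximum, over a family of trial states, of its component along $h$. That component is proportional to $\dot H$. For constant $H$, it vanishes for every trial state, so that the prescription, taken literally, returns $\tau=\infty$.

\section{Conditions on the Equation of Motion for a Time-dependent Hamiltonian}\label{sec:3}

An external agent can change the Hamiltonian at any instant. An equation for driven systems must therefore assign, at each state $\rho$, a generator $F(H)$ to every Hermitian $H$. The following conditions are imposed on this assignment:
\begin{align}
(h|F(H))&=0,\tag{C1}\\
(K|F(H))&\ge0,\tag{C2}\\
|F(H)-F(H')|&\le\sigma_{H-H'}.\tag{C3}
\end{align}
An assignment that satisfies them for all $H$ and $H'$ is called \emph{admissible}. No particular form of $F$ is assumed.

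By Eq.~(\ref{eq:rates}), (C2) is the Second Law, and (C1) is the First Law for an adiabatic system, $d\,\Tr(\rho H)/dt=\Tr(\rho\dot H)$. Reference~\cite{KS17} defines adiabatic motion differently, by $\sum_nE_n\,d\rho_{nn}/dt=0$ in the instantaneous eigenbasis of a nondegenerate $H$. That definition requires
\begin{equation}
\frac2\hbar\,(h|F)=-\sum_{n\ne m}\rho_{nm}\,(\dot H)_{mn}.
\end{equation}
For a state with coherences, the right-hand side can be made arbitrarily large by driving faster, so that no bound on $|F|$ in terms of $\rho$ and $H$ can hold. This is the reason for retaining (C1).

Condition (C3) is the time-energy uncertainty relation for the difference of two Hamiltonians. It will now be shown to express exactly what ordinary quantum mechanics permits over a short time. The necessity argument is the familiar one from comparison dynamics and metrology \cite{PF95,BOI07}. The sufficiency argument is an infinitesimal version of the two-Hamiltonian machine of Ref.~\cite{ABI25}.

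An \emph{apparatus} consists of an ancilla, a joint pure state $\psi$ with marginal $\rho$, and a bounded joint Hamiltonian $V(t)$ of any strength, which is added to that of the system. The same $\psi$ and $V(t)$ are used whether the system Hamiltonian is $H$ or $H'$. A pair of generators $F,F'$ is called \emph{reproducible} for $H,H'$ if, for every small duration $T$, there is an apparatus with two properties. The reduced states remain within $o(1)$ of $\rho$ throughout $[0,T]$, and they end at $\rho+T\{\rho,F\}/\hbar+o(T)$ and $\rho+T\{\rho,F'\}/\hbar+o(T)$, respectively.

Suppose that the pair is reproducible. Adding a constant to $H'$ changes only a phase, so one may assume that $X=H-H'$ lies in $\cV$. Let $\psi(t)$ and $\psi'(t)$ be the two joint states, and let $U'$ be the propagator of $H'+V$. Then
\begin{equation}
\psi(T)-\psi'(T)=-\frac i\hbar\int_0^TU'(T,t)\,X\psi(t)\,dt .
\end{equation}
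Since $\|X\psi(t)\|^2=\Tr\rho(t)X^2=|X|^2+o(1)$, this vector has norm at most $T|X|/\hbar+o(T)$. Its norm bounds the Bures distance of the reduced states, and Eq.~(\ref{eq:bures}) gives $|F-F'|\le|X|$.

Conversely, suppose that $|F-F'|\le|h-h'|$, and let $\psi$ purify $\rho$. The vectors
\begin{equation}
\xi=-i(h-h')\psi,\qquad \eta=(F-F')\psi
\end{equation}
are orthogonal to $\psi$, and $\|\eta\|\le\|\xi\|$. Add one level to the ancilla, and choose a vector $\zeta$ supported on that level such that $\|\eta+\zeta\|=\|\xi\|$. There is then a unitary $R$ with $R\psi=\psi$ and $R\xi=\eta+\zeta$. Let the system evolve freely for the time $T$, apply $R$, and then apply
\begin{equation}\label{eq:kick}
\exp\Bigl[\frac T\hbar\bigl(|v\rangle\langle\psi|-|\psi\rangle\langle v|\bigr)\Bigr],\qquad v=F'\psi+iRh'\psi\ \perp\ \psi .
\end{equation}
Up to phases and terms $O(T^2)$, the result is $\psi+T(F\psi+\zeta)/\hbar$ under $H$ and $\psi+TF'\psi/\hbar$ under $H'$. The cross terms between $\psi$ and $\zeta$ vanish under the partial trace, so the marginals are the required ones. The two unitaries can be generated by pulses in a final interval of length $T^2$, with a further error $O(T^2)$. The generator of $R$ can be chosen to annihilate $\psi$, so the reduced states stay within $O(T)$ of $\rho$. This proves the following.

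\result{1}{A pair $F,F'$ is reproducible for $H,H'$ if and only if $|F-F'|\le\sigma_{H-H'}$.}

Condition (C3) may be imposed on the dissipative term alone, as is done with the uncertainty relation in Refs.~\cite{BER01,BER19}, or on the complete right-hand side of the equation of motion. The next section uses only (C1)--(C3) and so applies to either choice.

\section{Derivation of the Relaxation Time Functional}\label{sec:4}

Fix $\rho$ and an admissible $F$. By (C3), $F$ depends on $H$ only through $h$ and is a map $\cV\to\cV$ with Lipschitz constant at most one.

The first step is to show that $F$ vanishes on the axis. Let $\lambda\neq0$ and $X\in\cV$. Conditions (C1) and (C2) at $h=\lambda K+\epsilon X$ give
\begin{equation}
\frac\epsilon\lambda\,\bigl(X\big|F(\lambda K+\epsilon X)\bigr)=-\bigl(K\big|F(\lambda K+\epsilon X)\bigr)\le0 .
\end{equation}
Dividing by $|\epsilon|$ and letting $\epsilon\to0$ from each side shows that $(X|F(\lambda K))=0$. Since $X$ is arbitrary and $F$ is continuous,
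\begin{equation}\label{eq:axis}
F(\lambda K)=0\qquad\text{for all real }\lambda .
\end{equation}
In particular, Beretta's requirement is the case $H'=0$ of (C3).

The second step is to bound $F$ at a point $h$ off the axis. Choose $k=\pm K/|K|$ with $(k|h)\ge0$, and a unit vector $y\perp k$ such that $h=\sigma_H\,n(\theta)$, where
\begin{equation}\label{eq:frame}
n(\phi)=\cos\phi\,k+\sin\phi\,y,\qquad m(\phi)=\sin\phi\,k-\cos\phi\,y .
\end{equation}
Then $n'=-m$, $m'=n$, and $M/|M|=\pm m(\theta)$, with the same sign as in $k$. Comparing $h$ with the nearest point of the axis would give $|F(h)|\le\sigma_H\sin\theta$. This estimate does not give the optimal entropy production, because (C1) forces $F$ to turn as $h$ turns, and the turning also counts in (C3). The optimal comparison is along the curve
\begin{equation}
h(\phi)=c\,\cosh\phi\;n(\phi),\qquad 0\le\phi\le\theta,\qquad c=\sigma_H/\cosh\theta ,
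\end{equation}
which joins the axis to $h$. By (C1), one can write
\begin{equation}\label{eq:dec}
F(h(\phi))=\pm c\,\bigl[u(\phi)\,m(\phi)+w(\phi)\bigr],
\end{equation}
with $u$ real and $w$ orthogonal to $k$ and $y$. Both functions are Lipschitz, and both vanish at $\phi=0$ by Eq.~(\ref{eq:axis}). Condition (C3) implies $|dF/d\phi|\le|dh/d\phi|$ almost everywhere, that is,
\begin{equation}\label{eq:key}
u'^2+u^2+|w'|^2\ \le\ \cosh^2\phi+\sinh^2\phi .
\end{equation}

It follows that $|u|\le\sinh\phi$. Indeed, suppose that $|u(\phi_1)|>\sinh\phi_1$, and let $\phi_0<\phi_1$ be the last earlier point at which $|u|=\sinh\phi$. On $(\phi_0,\phi_1)$, Eq.~(\ref{eq:key}) gives $|u'|\le\cosh\phi$. Integration gives $|u(\phi_1)|\le\sinh\phi_1$, a contradiction. Consequently,
\begin{equation}\label{eq:bound}
(K|F(h))=c\,|K|\sin\theta\;u(\theta)\ \le\ |K|\,\sigma_H\sin\theta\tanh\theta .
\end{equation}

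The third step is the case of equality, $u(\theta)=\sinh\theta$. Put $z=\sinh\phi-u\ge0$. Equation~(\ref{eq:key}) gives
\begin{equation}
u'^2\le\cosh^2\phi+2z\sinh\phi\le(\cosh\phi+z)^2,
\end{equation}
and hence $z'\ge-z$. The function $e^\phi z$ is thus nonnegative and nondecreasing, and it vanishes at $\theta$. It is therefore zero throughout. With $u=\sinh\phi$, Eq.~(\ref{eq:key}) forces $w'=0$, so that $w=0$. By Eq.~(\ref{eq:dec}), $F(h)$ then equals
\begin{equation}\label{eq:Fstar}
F_*(h)=\sigma_H\tanh\theta\;\frac M{|M|},
\end{equation}
where $F_*$ is defined to be zero on the axis. Conversely, $F_*$ gives equality in Eq.~(\ref{eq:bound}).

The last step is to verify that $F_*$ is itself admissible. Conditions (C1) and (C2) hold because $(h|M)=0$ and $(K|M)=|M|^2$. For (C3), use Eq.~(\ref{eq:frame}) with $k=K/|K|$ and $0\le\phi\le\pi$. Then
\begin{equation}
h=r\,n(\phi),\qquad F_*=r\,g(\phi)\,m(\phi),\qquad g(\phi)=\tanh\min(\phi,\pi-\phi).
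\end{equation}
This field is continuous, and it is smooth away from the axis and the hyperplane $\phi=\pi/2$. Its differential acts as
\begin{equation}
n\mapsto g\,m,\qquad -m\mapsto g\,n+g'm,\qquad Z\mapsto-g\cot\phi\;Z\quad(Z\perp k,y).
\end{equation}
The last factor has modulus $\tanh\theta/\tan\theta\le1$. In the plane of $n$ and $m$, the Gram matrix of the two images is
\begin{equation}
\begin{pmatrix}g^2&gg'\\ gg'&g^2+g'^2\end{pmatrix}.
\end{equation}
Since $|g'|=1-g^2$, its trace is $1+g^4$ and its determinant is $g^4$. Its eigenvalues are $1$ and $g^4$, so the differential has norm one. A segment with an endpoint outside the axis and the hyperplane meets them in at most two points. Integration along such a segment gives (C3), and the remaining pairs follow by continuity.

Equating $F_*$ with $\hbar M/2\tau$ now gives the main result.

\result{2}{Every admissible generator satisfies
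\begin{equation}\label{eq:sdot}
\dot s\ \le\ \frac2\hbar\,\sigma_H\,\sigma_S\,\sin\theta\,\tanh\theta .
\end{equation}
Equality holds at a given $H$ if and only if $F(H)=F_*(h)$. The generator $F_*$ is admissible and is therefore the unique admissible generator of maximal entropy production. It is the dissipative generator of Eq.~(\ref{eq:sea}) with
\begin{equation}\label{eq:tau}
\boxed{\ \tau_*(\rho,H)=\frac{\hbar\,\sigma_S}{2\kB\,\sigma_H}\;\frac{\sin\theta}{\tanh\theta}\ }
\end{equation}}

Neither the SEAQT direction nor its metric was assumed here. Both follow from the maximization. For $0<\theta<\pi/2$, Eq.~(\ref{eq:tau}) can be written as
\begin{equation}
\tau_*=\tau_{\rm B}\coth\theta=\frac{\hbar|\beta|}2\,\frac{\tan\theta}{\tanh\theta}.
\end{equation}
The first form shows that the bound (\ref{eq:tauB}) is improved at every nonequilibrium state, by a factor that diverges at equilibrium. The second shows that $\tau_*\ge\hbar|\beta|/2$, with equality in the limit of a Gibbs state. The constant of Ref.~\cite{ABI25} thus reappears, with the system's own temperature in place of that of a bath. The functional is intensive: for $N$ independent copies, $\sigma_S$ and $\sigma_H$ both grow as $\sqrt N$, and $\theta$ is unchanged.

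As an illustration, take the two-level system $H_0(t)=(\hbar\omega/2)\{\sigma_z+a(t)\sigma_x\}$ of Ref.~\cite{KS17}. Let the Bloch vector have length $b$ and make the angle $\alpha$ with the instantaneous field. Then
\begin{equation}
|K|=\sqrt{1-b^2}\,\mathrm{artanh}\,b,\qquad
\sigma_H=\frac{\hbar\omega}2\sqrt{(1+a^2)(1-b^2\cos^2\alpha)},\qquad
\tan\theta=\frac{|\tan\alpha|}{\sqrt{1-b^2}},
\end{equation}
and
\begin{equation}
\tau_*=\frac{\sqrt{1-b^2}\;\mathrm{artanh}\,b}{\omega\sqrt{1+a^2}\,(1-b^2\cos^2\alpha)}\;\frac{\sin\alpha}{\tanh\theta}.
\end{equation}
This is finite whether or not $a$ depends on time.

Additional conserved quantities $N_j$ require no new argument. Let $P$ project $\cV$ onto the orthogonal complement of the $\Delta N_j$, require $F\in P\cV$, and suppose that $PK\ne0$. At fixed $(1-P)h$, the map $Ph\mapsto F$ satisfies (C1)--(C3) on $P\cV$, with $PK$ in place of $K$. Conversely, composing the maximizer on $P\cV$ with $P$ preserves (C3). Result~2 therefore holds with $h$ and $K$ replaced by $Ph$ and $PK$.

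\section{The Relaxation Time Functional for the Complete Equation of Motion}\label{sec:5}

The von Neumann term also separates the evolutions under two Hamiltonians. Its generator is $\cJ h$, where, in an eigenbasis of $\rho$,
\begin{equation}
(\cJ X)_{jl}=i\,\frac{p_j-p_l}{p_j+p_l}\,X_{jl}.
\end{equation}
The map $\cJ$ is antisymmetric on $\cV$, annihilates $K$, and has norm
\begin{equation}
b=\tanh(\ell/2),\qquad \ell=\ln(p_{\max}/p_{\min}).
\end{equation}
Adding $\cJ h$ to a generator does not affect (C1) or (C2). A functional $\tau$ with values in $(0,\infty]$ is called \emph{completely admissible} if the complete generator of Eq.~(\ref{eq:sea}),
\begin{equation}
G(h)=\cJ h+f(h)\,\frac M{|M|},\qquad f=\frac{\hbar|M|}{2\tau},
\end{equation}
satisfies (C3). Applied to $G$, Result~2 shows that every such $\tau$ is at least $\tau_*$. By the triangle inequality, $\cJ+(1-b)F_*$ satisfies (C3), so $\tau_*/(1-b)$ is completely admissible.

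There is a least completely admissible functional. To see this, let $f_1$ and $f_2$ be two allowed magnitudes, which are necessarily continuous, and consider $\max(f_1,f_2)$ at two points $h$ and $h'$. If the same function is the larger at both points, (C3) is immediate. Otherwise $f_1=f_2$ at some point $h''$ of the segment between them, and the two generators agree there. The generator built from the maximum then satisfies
\begin{equation}
|G(h)-G(h')|\le|h-h''|+|h''-h'|=|h-h'|.
\end{equation}
The allowed magnitudes are thus closed under maxima. Their pointwise supremum is finite by Result~2 and can be approached at any two points simultaneously, so it is also allowed. The corresponding least relaxation time is denoted by $\tau_{\rm c}$.

Next, a second lower bound is derived. Let $\Pi$ project onto $K^\perp$, write $h=xK/|K|+Y$ with $Y=\Pi h$, and put $\mu=\hbar\beta/2\tau$. Fix $x>0$, so that $\mu\ge0$. For a completely admissible $\tau$, the map
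\begin{equation}
Y\mapsto\Pi G=\cJ Y-\mu(Y)\,Y
\end{equation}
has Lipschitz constant at most one and vanishes at $Y=0$. Hence $\mu=-(Y|\Pi G)/|Y|^2$ is at most one and is locally Lipschitz for $Y\ne0$. Fix a unit of energy and $\epsilon>0$. As in Ekeland's method \cite{EKE74}, consider the penalized function $\mu(Y)-\epsilon\,\bigl|\ln|Y|\bigr|$, which attains its maximum at some $Y_\epsilon\ne0$.

Choose a unit vector $Z\perp K$ with $|\cJ Z|=b$. Let $q_\pm$ be limit points of $[\mu(Y_\epsilon+tZ)-\mu(Y_\epsilon)]/t$ as $t\to0^\pm$. Maximality gives $q_+\le\epsilon/|Y_\epsilon|$ and $q_-\ge-\epsilon/|Y_\epsilon|$. Some number $q$ between $q_+$ and $q_-$ therefore has $|q|\,|Y_\epsilon|\le\epsilon$. Condition (C3) gives
\begin{equation}
|\cJ Z-\mu(Y_\epsilon)Z-q_\pm Y_\epsilon|\le1,
\end{equation}
and by convexity the same holds for $q$. Since $\cJ Z\perp Z$, it follows that $b^2+\mu(Y_\epsilon)^2\le(1+\epsilon)^2$. For any fixed $Y\ne0$, one has $\mu(Y)\le\mu(Y_\epsilon)+\epsilon\bigl|\ln|Y|\bigr|$. Letting $\epsilon\to0$ gives
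\begin{equation}\label{eq:mu}
|\mu|\le\sqrt{1-b^2}=1/\cosh(\ell/2).
\end{equation}
For $x<0$, the same argument applies to $-\mu$. For $x=0$, one has $\mu=0$.

The bound (\ref{eq:mu}) is sharp at equilibrium. Take $0<\mu_0<\sqrt{1-b^2}$ and a small $\delta>0$. Choose a smooth function $\chi(\theta)\in[0,1]$ that equals one near $\theta=0$, vanishes for $\theta\ge\delta$, and satisfies $|\theta\chi'|\le\delta$. Such a function exists because $\int_0^\delta d\theta/\theta$ diverges. The choice $\tau=\hbar|\beta|/(2\mu_0\chi)$, with $\tau=\infty$ where $\chi=0$, has the dissipative generator
\begin{equation}
\mu_0\,\chi(\theta)\Bigl[-\mathrm{sgn}(x)\,Y+\frac{|Y|^2}{|x|}\,\frac K{|K|}\Bigr].
\end{equation}
Since $|Y|/|x|=\tan\theta$ and $|\nabla\theta|=1/|h|$, its differential off the axis is $-\mathrm{sgn}(x)\mu_0\chi\Pi+O(\delta)$, uniformly in $h$. The differential of $G$ thus has norm at most $(b^2+\mu_0^2)^{1/2}+O(\delta)$, which is less than one for small $\delta$. This choice is then completely admissible, and $\tau_{\rm c}\le\hbar|\beta|/2\mu_0$ for all sufficiently small $\theta$. Since $\mu_0$ can be arbitrarily close to $\sqrt{1-b^2}$, the following has been shown.

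\result{3}{There is a unique pointwise least completely admissible relaxation time $\tau_{\rm c}$. Off the axis, it satisfies
\begin{equation}
\max\Bigl\{\tau_*,\ \frac{\hbar|\beta|}2\cosh\frac\ell2\Bigr\}\ \le\ \tau_{\rm c}\ \le\ \frac{1+e^{\ell}}2\,\tau_* .
\end{equation}
If $\rho$ is the Gibbs state, at inverse temperature $\beta$, of a Hamiltonian of spectral width $W=E_{\max}-E_{\min}$, then
\begin{equation}\label{eq:cosh}
\tau_{\rm c}(\rho,H)\ \longrightarrow\ \frac{\hbar|\beta|}2\,\cosh\frac{\beta W}2
\end{equation}
as $H$ approaches that Hamiltonian.}

In particular, Eq.~(\ref{eq:sea}) with $\tau=\tau_*$ obeys (C3) term by term, but the sum of its two terms does not obey it for every pair of Hamiltonians. The factor in Eq.~(\ref{eq:cosh}), which is exponentially large at low temperature, can nevertheless be removed by using the freedom of metric in SEAQT \cite{BER14}. Define
\begin{equation}
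(\cT X)_{jl}=\Bigl[\frac{2\min(p_j,p_l)}{p_j+p_l}\Bigr]^{1/2}X_{jl},\qquad F_\sharp(h)=\cT F_*(\cT h).
\end{equation}
The map $\cT$ is symmetric on $\cV$ and fixes every operator that commutes with $\rho$, including $K$. Hence $F_\sharp$ inherits (C1) and (C2) from $F_*$. Moreover, $\cT^2+\mathcal B^2=1$, where $\mathcal B$ multiplies $X_{jl}$ by $[\,|p_j-p_l|/(p_j+p_l)]^{1/2}$. For $X=h-h'$ and any $Z\in\cV$, condition (C3) for $F_*$ and the Cauchy--Schwarz inequality give
\begin{equation}
\bigl(Z\big|\cJ X+F_\sharp(h)-F_\sharp(h')\bigr)\le|\mathcal BZ|\,|\mathcal BX|+|\cT Z|\,|\cT X|\le|Z|\,|X| .
\end{equation}
The complete generator $\cJ+F_\sharp$ therefore satisfies (C3). In an eigenbasis of $\rho$, the equation of motion reads
\begin{equation}\label{eq:min}
(\dot\rho)_{jl}=-\frac i\hbar[H,\rho]_{jl}+\frac{\min(p_j,p_l)}{\tau_\sharp}\,(K-\beta_\sharp h)_{jl},
\end{equation}
where $\tau_\sharp$ and $\beta_\sharp$ are $\tau_*$ and $\beta$ evaluated at $\cT h$. This is Eq.~(\ref{eq:sea}) with the weight $(p_j+p_l)/2$ replaced by $\min(p_j,p_l)$ in the anticommutator and in all covariances.

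\result{4}{The complete right-hand side of Eq.~(\ref{eq:min}) is admissible. Whenever $[\rho,H]=0$, it coincides with that of Eq.~(\ref{eq:sea}) with $\tau=\tau_*$. At all such states, the bound (\ref{eq:sdot}) is thus attained by an admissible equation that contains the exact von Neumann term.}

It remains to show that the two closed-form equations define a dynamics. Let $H(t)$ be measurable and locally bounded. The square root of the map $X\mapsto\{\rho,X\}/2$ depends smoothly on $\rho>0$ and embeds $\cV$ isometrically in the Hermitian matrices with the Hilbert--Schmidt norm. In that space, $F_*$ is a fixed function $\Phi(k,h)$ of $k=K/|K|$ and $h$. It is covariant under rotations, has Lipschitz constant one in $h$, and satisfies $|\Phi|\le|h|$. Rotating $k$ into $k'$ within their plane therefore gives
\begin{equation}
|\Phi(k',h)-\Phi(k,h)|\le2\,|h|\,|k'-k| .
\end{equation}
The map $\cT$ is also locally Lipschitz in $\rho$. It is a smooth function of the superoperators $\{\rho,\cdot\}$ and $|[\rho,\cdot]|$, and the absolute value is Lipschitz on Hermitian matrices in the Hilbert--Schmidt norm \cite{AY81}. Both right-hand sides are thus bounded on bounded time intervals and locally Lipschitz in $\rho>0$ away from the maximally mixed state. Unique local solutions exist by the Carath\'eodory theorem.

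These solutions cannot reach a singular state. Equation~(\ref{eq:Fstar}) can be written as
\begin{equation}
F_*=\frac{\sigma_H\tanh\theta}{|K|\sin\theta}\,K-\mathrm{sgn}(\beta)\,\frac{\tanh\theta}{\tan\theta}\,h .
\end{equation}
If $e$ is a unit eigenvector for $p_{\min}$, then $\langle e|K|e\rangle\ge0$ and $|\langle e|h|e\rangle|\le W(t)$, the spectral width of $H(t)$. Hence $\langle e|F_*|e\rangle\ge-W(t)$. The same holds for $F_\sharp$, since $\cT$ preserves diagonal elements. For almost every $t$,
\begin{equation}
\dot p_{\min}=\langle e|\dot\rho|e\rangle\ge-2W(t)\,p_{\min}/\hbar .
\end{equation}
A solution therefore continues for all time or reaches the maximally mixed state. In the second case it must remain there, because its entropy cannot decrease.

\result{5}{For every measurable, locally bounded $H(t)$ and every $\rho(0)>0$, Eq.~(\ref{eq:sea}) with $\tau=\tau_*$ and Eq.~(\ref{eq:min}) each have a unique absolutely continuous solution $\rho(t)>0$ for all $t\ge0$. The entropy is nondecreasing, and $p_{\min}(t)\ge p_{\min}(0)\exp[-(2/\hbar)\int_0^tW\,dt']$.}

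Level crossings and sudden quenches are included in this statement.

\section{Conclusions}\label{sec:6}

The two laws of thermodynamics and the quantum limit on distinguishing Hamiltonians imply the sharp bound (\ref{eq:sdot}) on entropy production. The only generator that attains it is the dissipative generator of SEAQT with the relaxation time (\ref{eq:tau}). The principle of maximal entropy production thus fixes $\tau$ without the second maximization of Ref.~\cite{KS17}. The formula has no adjustable parameter and holds for constant and time-dependent Hamiltonians in every finite dimension. When the von Neumann term is counted against the same limit, the standard equation has the least relaxation time $\tau_{\rm c}$, while Eq.~(\ref{eq:min}) retains $\tau_*$ at all states that commute with the Hamiltonian.

The equality $\tau=\tau_*$ rests on the maximal entropy production postulate. Without that postulate, $\tau_*$ is a sharp lower bound, and times fitted to weakly damped systems can be much longer. Condition (C3) applies to an equation that is meant to hold on arbitrarily short time scales, as SEAQT is when regarded as fundamental. Result~1 concerns one pair of Hamiltonians over a short time and does not assert that a single apparatus reproduces the whole nonlinear flow. A closed form for $\tau_{\rm c}$ away from equilibrium and the extension to the structured equation for composite systems \cite{RAY25} remain open.

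\end{document}
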